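# Strongly inertial h-cobordisms of odd-dimensional manifolds with finite fundamental group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $M$ is a closed connected oriented topological manifold of odd dimension $n\ge5$ with finite fundamental group $G$. An $h$-cobordism $(W;M,M')$ is *strongly inertial* if the natural homotopy equivalence $M'\to M$ is homotopic to a homeomorphism. The torsions of these $h$-cobordisms form a subgroup $SI(M)$ of $\mathrm{Wh}(G)$, and
$$D(M)=\{y-\bar y\}\ \subseteq\ SI(M)\ \subseteq\ A(M)=\{\tau:\bar\tau=-\tau\}.$$
Here $D(M)$ consists of the torsions of doubles.

### Previous results

Jahren and Kwasik proved that $SI(M)=0$ if $G$ is abelian [JK1], if $G$ is periodic [JK2, Theorem 2.4], or if $SK_1(\mathbb ZG)=0$ [JK2, §4]. In [JK2] they pose the problem of determining $SI(M)$, and ask:

1. Is $SI(M)=D(M)$?
2. Is $SI(M)=0$ whenever the involution on $\mathrm{Wh}(G)$ is trivial?
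3. In a given dimension, does $SI(M)$ depend only on the fundamental group?

Their counterexamples to (1) are even-dimensional or nonorientable.

Hambleton and Ünlü [HU] recently found 2-groups with closed manifold surgery obstructions that are nonzero in $L^s$ and zero in $L^h$. By Lemma 2.1 below, their Corollary D gives counterexamples to (1) for $n\equiv3\pmod4$. It rests on the nonvanishing of the 2-adic group $SK_1(\mathbb Z_2G)$. They also ask for, and report, an example involving the codimension four Arf invariant, using computer calculations.

### New results

Call a finite group *real* if it has the form $C\rtimes P$, where $C$ is cyclic of odd order, $P$ is a 2-group, and some element of $P$ inverts $C$. Every 2-group is real. Let $M_H$ denote the cover of $M$ corresponding to $H\le G$.

**Theorem A.** For every finite $G$, a strongly inertial $h$-cobordism on $M$ is a double if and only if its lift to $M_H$ is a double for every real subgroup $H\le G$.

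**Theorem B.** Suppose that a Sylow 2-subgroup of $G$ is

* (i) cyclic, $C_{2^k}\times C_2$, elementary abelian, dihedral, semidihedral or generalized quaternion; or
* (ii) abelian and normal.

Then
$$SI(M)=D(M)\cong\bigoplus_{p\text{ odd}}\{x\in SK_1(\mathbb Z_pG):\bar x=-x\}.$$
In particular, $SI(M)=0$ if in addition each Sylow subgroup of odd order has an abelian normal subgroup with cyclic quotient.

Theorem B contains the periodic theorem and extends the abelian one, which is used in case (ii). It gives $SI(M)=0$ for $SL_2(q)$, $PSL_2(q)$ and $PGL_2(q)$, for all $q$, and for their products with abelian groups of odd order.

In the other direction, §5 defines a subgroup $Q(G)\subseteq SK_1(\mathbb ZG)$ coming from the quaternionic representations of $G$.

**Theorem C.** If $n\equiv3\pmod 4$, then $Q(G)\subseteq SI(M)$. If also all characters of $G$ are real-valued and $SK_1(\mathbb Z_2G)=0$, then $SI(M)=A(M)$. For example, if $G=Q_8\times C_2^k$, then
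$$D(M)=0,\qquad SI(M)=\mathrm{Wh}(G)\cong(\mathbb Z/2)^{2^k-k-1}.$$

**Theorem D.** Let $G=Q_8\times C_4$. Then $\mathrm{Wh}(G)\cong\mathbb Z/4$, with trivial involution.

* If $n\equiv3\pmod4$, then $SI(M)\cong\mathbb Z/2$ for every $M$.
* If $n\equiv1\pmod4$ and $M$ bounds a regular neighbourhood of a 2-complex in $\mathbb R^{n+1}$, then $SI(M)=0$.
* If $n\equiv1\pmod4$ and $n\ge9$, then $SI(S^3/Q_8\times S^3/C_4\times S^{n-6})\cong\mathbb Z/2$.

**Theorem E.** There is a group $G$ of order $256$, with trivial involution on $\mathrm{Wh}(G)$, such that $SI(M)\ne0$ for every $M$ with fundamental group $G$ and $n\equiv1\pmod4$.

Thus (1) and (2) have negative answers in every odd dimension $n\ge5$, and (3) has a negative answer for a group of order 32. The examples in Theorems C and D have $SK_1(\mathbb Z_2G)=0$. I do not obtain a formula for $SI(M)$ for arbitrary 2-groups.

## 2. Preliminaries

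We write $\mathbb Z_p$ for the $p$-adic integers, $\hat{\mathbb Q}=\mathbb Q\otimes\prod_p\mathbb Z_p$, and $K_1'=K_1/SK_1$. The symbol $\hat H^*$ denotes Tate cohomology of the involution.

### Quoted results on $K_1$

These results, due to Wall, Bak, Oliver and others, are all in [O].

**(K1)** The torsion subgroup of $K_1(\mathbb ZG)$ is $\pm G^{ab}\times SK_1(\mathbb ZG)$. The rank of $\mathrm{Wh}(G)$ is the number of simple factors of $\mathbb RG$ minus that of $\mathbb QG$. There is an exact sequence of finite groups
$$0\to Cl_1(\mathbb ZG)\to SK_1(\mathbb ZG)\to\bigoplus_pSK_1(\mathbb Z_pG)\to0,$$
and $SK_1(\mathbb Z_pG)$ is a $p$-group. The involution is trivial on $\mathrm{Wh}(G)/SK_1(\mathbb ZG)$ and on $Cl_1(\mathbb ZG)$ [O, 7.5, 5.12]. In particular $A(M)\subseteq SK_1(\mathbb ZG)$. Also $K_1(\mathbb Z_pG)=\varprojlim K_1((\mathbb Z/p^k)G)$.

**(K2)** [O, Chapters 3–4] For a semisimple $\mathbb Q$-algebra $A$, put
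$$C(A)=\operatorname{coker}\Big(K_2(A)\to\bigoplus_pK_2^c(A_p)\Big).$$
For an order $\Lambda\subset A$ there is a natural exact sequence
$$\prod_pK_2^c(\Lambda_p)\to C(A)\xrightarrow{\ \partial\ }Cl_1(\Lambda)\to0 .$$
Let $A$ be simple with centre $F$. If $A$ splits at some real place, then $C(A)=0$. Otherwise norm residue symbols give $C(A)\cong\mu_F$, and the summand at each finite place maps onto this group. For a 2-group $G$, the group $C(\mathbb QG)$ is a 2-group, and only $p=2$ contributes to $\ker\partial$.

**(K3)** $SK_1(\mathbb Z_pG)=0$ if a Sylow $p$-subgroup has an abelian normal subgroup with cyclic quotient [O, 12.7]. For a $p$-group, $SK_1(\mathbb Z_pG)\cong H_2(G)/H_2^{ab}(G)$, where $H_2^{ab}$ is generated by classes from abelian subgroups, and the involution acts by $-1$ [O, 8.6].

**(K4)** [O, 6.6, 7.3] Let $P$ be a 2-group and $R$ a finite unramified extension of $\mathbb Z_2$, with Frobenius $\varphi$. Let $R\{P\}$ be the free $R$-module on the conjugacy classes. Put $\Phi(rh)=\varphi(r)h^2$ and $\Gamma=(1-\frac12\Phi)\circ\log$. There is a natural exact sequence
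$$1\to\mu_R\times P^{ab}\to K_1'(RP)\xrightarrow{\Gamma}R\{P\}\xrightarrow{\omega}\{\pm1\}\times P^{ab}\to1 .$$
For $R=\mathbb Z_2$, we have $\omega(h)=(-1,h)$.

**(K5)** $SK_1(\mathbb ZG)_{(2)}=0$ if the Sylow 2-subgroup is cyclic or $C_{2^k}\times C_2$ [O, 14.2]. If it is dihedral, semidihedral or quaternion, then $SK_1(\mathbb ZG)_{(2)}\cong(\mathbb Z/2)^r$. Here $r$ counts the conjugacy classes of odd order cyclic subgroups which are inverted by no element of $G$ and whose centralizer has nonabelian Sylow 2-subgroups [O, 14.4]. Moreover $SK_1(\mathbb Z[C_4\times C_4])\cong\mathbb Z/2$ and $SK_1(\mathbb Z[Q_8\times C_2^k])\cong(\mathbb Z/2)^{2^k-k-1}$ [O, Chapter 9].

**(K6)** [O, 3.6] Let $Z$ be a central cyclic subgroup of a 2-group $G$ with $Z\cap[G,G]=1$. Then the kernel of $K_2^c(\mathbb Z_2G)\to K_2^c(\mathbb Z_2[G/Z])$ is generated by symbols coming from abelian subgroups of $G$.

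### Quoted results on $L$-groups

For $\varepsilon=\pm1$, let $U^\varepsilon(\Lambda)$ be the stable automorphism group of the hyperbolic $\varepsilon$-quadratic form. It consists of the invertible $\alpha$ such that $\alpha^*E\alpha-E$ has the form $B-\varepsilon B^*$, where $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. It contains $\mathsf H(u)=\operatorname{diag}(u,(u^*)^{-1})$.

If $Y=-\varepsilon Y^*$, then $2Y=Y-\varepsilon Y^*$. This gives:

**(∗)** An isometry of the hyperbolic $\varepsilon$-hermitian form over $\mathbb ZG$ that is congruent mod 2 to an element of $U^\varepsilon(\mathbb Z_2G)$ lies in $U^\varepsilon(\mathbb ZG)$.

We use Wall's groups $L^S$, $L^X$, $L^K$, with torsions in $0$, $SK_1$, $K_1$ respectively. The following facts are in [W1, Chapter 1]; see also [HT].

**(L1)** For $\varepsilon=(-1)^k$, the group $L^X_{2k+1}(\Lambda)$ consists of the $\alpha\in U^\varepsilon(\Lambda)$ with $[\alpha]\in SK_1(\Lambda)$, modulo commutators in $U^\varepsilon(\Lambda)$, block unitriangular matrices, and the $\mathsf H(u)$ with $[u]\in SK_1(\Lambda)$. So $\alpha\mapsto[\alpha]$ induces $L^X_{2k+1}(\Lambda)\to\hat H^1(SK_1\Lambda)$. There is a natural exact sequence
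$$\hat H^0(K_1'\Lambda)\xrightarrow{\mathsf H}L^X_{2k+1}(\Lambda)\to L^K_{2k+1}(\Lambda).$$
For $p$-adic orders, $L^K_*$ is unchanged on factoring out the radical.

**(L2)** There is a natural exact sequence
$$\cdots\to L^S_{i+1}(\hat{\mathbb Q}G)\to L^X_i(\mathbb ZG)\to L^S_i(\mathbb QG)\oplus\prod_pL^X_i(\mathbb Z_pG)\to L^S_i(\hat{\mathbb Q}G)\to\cdots$$

**(L3)** Say that an involution on a semisimple ring $A$ is of the *second kind* if it is nontrivial on the centre of every invariant factor. In that case $L^K_{odd}(A)=0$ if $A$ is finite. If $A$ is a $\mathbb Q$-algebra, then $L^S_{odd}(A)=0$ and $L^S_*(\hat{\mathbb Q}\otimes A)=0$.

### Surgery

Put $\varepsilon=(-1)^{(n+1)/2}$, and let $T_\varepsilon(G)$ be the image of $U^\varepsilon(\mathbb ZG)$ in $\mathrm{Wh}(G)$. It contains $D(M)$. In the Rothenberg sequence
$$L^h_{n+2}(\mathbb ZG)\xrightarrow{\delta}\hat H^1(\mathrm{Wh}(G))\xrightarrow{\rho}L^s_{n+1}(\mathbb ZG)\to L^h_{n+1}(\mathbb ZG),$$
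the map $\delta$ sends an automorphism to its torsion. Hence $\ker\rho=T_\varepsilon(G)/D(M)$.

Let $\theta^s$ be the simple surgery obstruction map for $M\times I$ rel boundary. It is the composite
$$H_{n+1}(M;\mathbb L\langle1\rangle)\to H_{n+1}(BG;\mathbb L\langle1\rangle)\xrightarrow{\mathcal A}L^s_{n+1}(\mathbb ZG).$$
The assembly map $\mathcal A$ commutes with induction and restriction.

**Lemma 2.1** (essentially [JK2, §§3, 6]). $SI(M)/D(M)=\rho^{-1}(\operatorname{im}\theta^s)$. In particular $T_\varepsilon(G)\subseteq SI(M)$.

*Proof.* By [JK2, Lemma 3.1], the left side consists of the classes $[\tau(f)]$ for $f\in\mathcal S^h(M\times I\text{ rel }\partial)$. The simple surgery obstruction of such an $f$ is $\rho[\tau(f)]$.

Conversely, let $\rho(t)=\theta^s(y)$. Then $y$ has zero obstruction in $L^h$, so it is represented by some $f$, and $t-[\tau(f)]=\delta(x)$ for some $x$. Acting on $f$ by $x$ gives a structure with torsion class $t$. ∎

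The next lemma is a form of Wall's Sylow detection theorem [W2].

**Lemma 2.2.** Let $P$ be a Sylow 2-subgroup of $G$. If $\tau\in SI(M)$ and $\operatorname{res}_P\tau\in D(M_P)$, then $\tau\in T_\varepsilon(G)$.

*Proof.* Since $2\rho[\tau]=0$, we may localize at 2. The map $t=\operatorname{ind}_P^G\operatorname{res}_P^G$ is multiplication by an odd number on ordinary homology. So it is an automorphism of the finitely generated module $H_{n+1}(BG;\mathbb L\langle1\rangle)_{(2)}$, and by Cayley–Hamilton its inverse is a polynomial in $t$.

For $K=\ker(\operatorname{res}_P\circ\mathcal A)$ we have $tK\subseteq\ker\mathcal A\subseteq K$. Hence $K=tK=\ker\mathcal A$. Now $\rho[\tau]$ lies in the image of $\mathcal A$ and restricts to zero on $P$, so it is zero. ∎

## 3. Reduction to real subgroups

Let $H=C\rtimes P$, with $C$ cyclic of odd order $m$ and $P$ a 2-group. For $p\mid m$, let $e_p$ be the endomorphism of $H$ which kills the Sylow $p$-subgroup of $C$ and fixes $P$ and the other Sylow subgroups of $C$. The $e_p$ are commuting idempotents.

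For a functor $F$ from finite groups to abelian groups, put $F(H)^{top}=\bigcap_p\ker F(e_p)$. Then
$$F(H)=\bigoplus_{C'}F(C'\rtimes P)^{top},\tag{1}$$
where $C'$ runs over the Hall subgroups of $C$ and the summands are embedded by inclusion. Taking top parts preserves exactness.

**Lemma 3.1.** If no element of $P$ inverts $C$, then $L^X_{odd}(\mathbb ZH)^{top}=0$.

*Proof.* We show that the top parts of the adjacent terms in (L2) vanish.

*Primes $p\mid m$.* The kernel $I$ of $e_p$ on $\mathbb Z_pH$ lies in the radical, so $e_p$ is an isomorphism on $L^K_*$. Its kernel on $K_1'$ is a direct summand represented by $1+I$, hence a pro-$p$ group. By (L1), $L^X_{odd}(\mathbb Z_pH)^{top}=0$.

If $m$ is invertible in $k$, then $kH$ is the product over $d\mid m$ of the twisted group rings $(k\otimes\mathbb Z[\zeta_d])[P]$. The top part of an $L$-group of $kH$ is the sum of the terms for which $d$ is divisible by every prime dividing $m$.

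Fix such a $d$, and let $t:P\to(\mathbb Z/d)^\times$ be the action. The kernel of $(\mathbb Z/m)^\times\to(\mathbb Z/d)^\times$ has odd order, so $-1\notin t(P)$. Put $\Delta=t(P)\times\{\pm1\}\subseteq(\mathbb Z/d)^\times$.

*Rational and adelic terms.* The involution is nontrivial on the central subfield $\mathbb Q(\zeta_d)^P$. So these terms vanish by (L3).

*Primes $p\nmid m$.* Put $R=\mathbb Z_p\otimes\mathbb Z[\zeta_d]$, and let $\Lambda$ be the twisted group ring $R[P]$. Since $R/\mathbb Z_p$ is a Galois extension of rings, the central subring $R^P$ is a quadratic Galois extension of its subring fixed by the involution. So $\Lambda/\operatorname{rad}\Lambda$ has an involution of the second kind, and $L^K_{odd}(\Lambda)=0$. It remains to prove
$$\hat H^0(K_1'\Lambda)=0.$$

For odd $p$, the ring $\Lambda$ is a product of matrix rings over unramified extensions of $\mathbb Z_p$. The claim then follows from surjectivity of norms of finite fields.

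Let $p=2$. Put $P_1=\ker t$, $B=RP_1$ and $K=K_1'(B)$. The group $\Delta$ acts on $K$ by conjugation and the involution. Steps 1 and 3 follow the treatment of twisted group rings in [O, Chapter 12].

*Step 1: $K\to K_1'(\Lambda)$ is onto.* Put $J=(\operatorname{rad}B)\Lambda$. Then $\Lambda/J\cong\operatorname{End}_{(R/2)^P}(R/2)$, and $R^\times$ maps onto $K_1(\Lambda/J)$ by the norm. So it suffices to treat units in $1+J$.

For $g\in P\setminus P_1$ and $b\in(\operatorname{rad}B)^k$ with $k\ge1$,
$$[\zeta_d,\,1+bg]\equiv1+(\zeta_d^{\,1-t(g)}-1)\,bg\pmod{J^{k+1}},$$
and $\zeta_d^{1-t(g)}-1$ is a unit of $R$. Hence every element of $1+J^k$ is, modulo $1+J^{k+1}$, a product of commutators and a unit of $B$. The claim follows because $B^\times$ is compact and the reduced norm is continuous.

*Step 2: $K$ is cohomologically trivial over $\Delta$.* The ring $R$ contains an element of $\Delta$-trace 1. So every $R$-module with a semilinear $\Delta$-action is cohomologically trivial.

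Consider the surjection $K\to R[P_1^{ab}]^\times$. Compare (K4) for $P_1$ and $P_1^{ab}$ on each factor of $R$. The end terms agree, so $\Gamma$ identifies the kernel, equivariantly, with $\ker(R\{P_1\}\to R[P_1^{ab}])$. This is a semilinear module.

The group $R[P_1^{ab}]^\times$ has a complete filtration by powers of the radical. Its first quotient $(R/2)^\times$ has odd order, and the other quotients are finite semilinear modules. Since $\Delta$ is a 2-group, the claim follows.

*Step 3.* The surjection in Step 1 factors through the coinvariants $K_{t(P)}$. Its composite with restriction back to $K$ is the norm of $t(P)$. By Step 2, the norm induces $K_{t(P)}\cong K^{t(P)}$. Thus $K_1'(\Lambda)\cong K^{t(P)}$, compatibly with the involution, and
$$\hat H^0(K_1'\Lambda)=K^\Delta/N_\Delta K=0.\qquad∎$$

**Proposition 3.2.** For every finite $G$ and each $\varepsilon$,
$$T_\varepsilon(G)_{(2)}=\{y-\bar y:y\in SK_1(\mathbb ZG)_{(2)}\}+\sum_{H\le G\text{ real}}\operatorname{ind}_H^G\,T_\varepsilon(H)_{(2)}.$$

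*Proof.* Induction and restriction preserve $T_\varepsilon$, and the inclusion $\supseteq$ is clear.

By Solomon's induction theorem, some odd integer $N$ equals $\sum a_H[\mathbb Q[G/H]]$ in $G_0(\mathbb QG)$, where each $H$ has the form $C\rtimes P$. By Swan's theorem, the kernel of $G_0(\mathbb ZG)\to G_0(\mathbb QG)$ is nilpotent. So $\sum a_H\operatorname{ind}_H\operatorname{res}_H$ acts on the finite group $T_\varepsilon(G)_{(2)}$ as $N$ plus a nilpotent operator, and is therefore onto.

By (1), it now suffices to treat a 2-primary element $\tau\in T_\varepsilon(H)^{top}$, where $H=C\rtimes P$ is not real. Applying $\prod(1-e_p)$, represent $\tau$ by an element $\alpha$ in the top part of the abelianization of $U^\varepsilon(\mathbb ZH)$.

The group $(\pm H^{ab})^{top}$ has odd order. So we can choose an odd $k$ with $k\tau=\tau$ and $[\alpha^k]\in SK_1(\mathbb ZH)$. Then $\alpha^k$ lies in $L^X_{odd}(\mathbb ZH)^{top}=0$. By (L1), $\tau=y-\bar y$ for some $y\in SK_1(\mathbb ZH)$, which we may take to be 2-primary. ∎

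## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Lifting to $M_H$ corresponds to $\operatorname{res}_H$, and doubles lift to doubles.

Conversely, let $\tau\in SI(M)$, and suppose that $[\tau]\in\hat H^1(\mathrm{Wh}(G))$ restricts to zero on all real subgroups. By Lemma 2.2 and Proposition 3.2, $[\tau]$ is a sum of classes induced from real subgroups.

Let $\mathcal F$ be the family of subgroups of real subgroups of $G$. Then $H\in\mathcal F$ if and only if $C=O^2(H)$ is cyclic of odd order and is inverted by an element of $G$. For the "if" direction, enlarge a Sylow 2-subgroup of $H$ to one of $N_G(C)$. Its image in the abelian group $\operatorname{Aut}(C)$ contains inversion.

Since membership depends only on $O^2(H)$, the 2-local Burnside ring has an idempotent $e$ with mark 1 on $\mathcal F$ and 0 elsewhere [D]. By Frobenius reciprocity, $e$ fixes every class induced from $\mathcal F$, so $e[\tau]=[\tau]$. But $e$ is a combination of orbits $G/H$ with $H\in\mathcal F$, and these act as $\operatorname{ind}_H\operatorname{res}_H$. Hence $[\tau]=e[\tau]=0$. ∎

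*Proof of Theorem B.* We first show that $SI(M_H)_{(2)}=0$ for every real subgroup $H=C\rtimes P$.

In case (ii), $P$ is normal in $H$, so it centralizes $C$. Thus $C=1$, the group $H$ is abelian, and [JK1] applies.

In case (i) we show that $SK_1(\mathbb ZH)_{(2)}=0$. The list in (i) is closed under subgroups, and every odd order subgroup of $H$ is inverted. So (K5) applies unless $P$ is elementary abelian.

In that case let $x\in P$ invert $C$. An irreducible representation of $H$ that is nontrivial on $C$ is induced from a linear character of some $C\rtimes P'$ with $x\notin P'$. The induction of this character to $C\rtimes(P'\times\langle x\rangle)$ has dihedral image. So all representations of $H$ are realizable over $\mathbb R$. Hence $Cl_1(\mathbb ZH)=0$ by (K2), and $SK_1(\mathbb Z_2H)=0$ by (K3).

Lemma 2.2 now gives $SI(M)=T_\varepsilon(G)$. By (K3), $SK_1(\mathbb ZG)_{(2)}\subseteq Cl_1(\mathbb ZG)$, where the involution is trivial. So Proposition 3.2 shows that $SI(M)$ has odd order.

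Every $\tau\in A(M)$ of odd order equals $y-\bar y$ with $y=\tau/2$. Hence $SI(M)=D(M)$ is the $(-1)$-eigenspace of the odd part of $SK_1(\mathbb ZG)$. Now apply (K1) and (K3). ∎

## 5. Proof of Theorem C

A simple factor $A$ of $\mathbb QG$ is *quaternionic* if $A\cong M_r(\mathbb D)$ with $\mathbb D$ a totally definite quaternion algebra. Define
$$Q(G)=\sum_{A\text{ quaternionic}}\partial\,C(A).$$
We prove that $Q(G)\subseteq T_{+}(G)$.

Fix such an $A$. The involution is positive, so orthogonal projection onto a minimal right ideal gives a primitive idempotent $e=\bar e\in A$. The involution on $eAe\cong\mathbb D$ is positive, hence is quaternion conjugation. Write $eAe=L\oplus Lj$, where $L$ is a maximal subfield, $\bar j=-j$, and $jl=\bar lj$ for $l\in L$.

The map $C(L)\to C(A)$ is onto. Indeed, let $v$ be a finite place of the centre that splits in $L$, and let $w\mid v$. Then $L_w$ is a corner of the matrix algebra $A_v$, so $K_2^c(L_w)\cong K_2^c(A_v)$, and (K2) applies.

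Put $c=\operatorname{diag}(1,\,j+1-e)$. Choose $k\ge1$ with $kc,\,kc^{-1}\in M_2(\mathbb ZG)$, and choose $N\ge1$ with $I=N\mathcal O_L\subseteq2k^2\mathbb ZG$. Then $\mathcal O=\mathbb Z\oplus I\subseteq\mathbb ZG$ is an order in $\mathbb Q\times L$.

By naturality, every element of $\partial C(A)$ comes from $SK_1(\mathcal O)=SK_1(\mathcal O,I)$. By stability for one-dimensional commutative rings, it is represented by some $\gamma=1+X\in SL_2(\mathcal O)$ with $X\in M_2(I)$.

Put $\alpha=c\gamma c^{-1}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On the $(1-e)$-part, $\alpha$ is the identity. On the $e$-part,
$$c^*\begin{pmatrix}0&1\\1&0\end{pmatrix}c=jJ,\qquad\gamma^*\,jJ\,\gamma=j\,\gamma^{t}J\gamma=jJ .$$
So $\alpha$ preserves the hyperbolic hermitian form. It is integral and congruent to 1 mod 2, so $\alpha\in U^+(\mathbb ZG)$ by (∗).

Write $X=k^2Y$, $u=kc$ and $v=Ykc^{-1}$. The matrices $u,v$ are integral, $\alpha=1+uv$, and $\gamma=1+vu$. Therefore $[\alpha]=[\gamma]$ in $K_1(\mathbb ZG)$.

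By Lemma 2.1, $Q(G)\subseteq SI(M)$ for $n\equiv3\pmod4$.

If all characters are real-valued, then $C(A)=0$ for the nonquaternionic factors, so $Q(G)=Cl_1(\mathbb ZG)$. If also $SK_1(\mathbb Z_2G)=0$, this group contains the 2-part of $A(M)$, while the odd part lies in $D(M)$. The example follows from (K1), (K3) and (K5). ∎

## 6. Proof of Theorem D

Let $G=Q_8\times\langle g\rangle$, with $g$ of order 4, $Q_8=\langle a,b\rangle$ and $z=a^2$. Let $\Omega=\langle z,g^2\rangle$, and let $r:G\to Q_8\subset G$ be the retraction. The letter $q$ ranges over $a,b,ab$. Recall that $\mathrm{Wh}(Q_8)=0$.

### 6.1 The Whitehead group

With $\mathbb H$ the rational quaternions,
$$\mathbb QG=\mathbb Q^8\times\mathbb Q(i)^4\times\mathbb H^2\times M_2(\mathbb Q(i)),$$
where $g$ maps to $i$ in each complex factor. By (K1) and (K3), $\mathrm{Wh}(G)=Cl_1(\mathbb ZG)$, with trivial involution. We have
$$C(\mathbb QG)=(\mathbb Z/4)^4\oplus(\mathbb Z/2)^2\oplus\mathbb Z/4,$$
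with generators $l_1,\dots,l_4$, $h_\pm$ and $m$. The generators of order 4 correspond to $i$, and $l_1$ belongs to the character that is trivial on $Q_8$.

**Lemma 6.1.** $\mathrm{Wh}(G)\cong\mathbb Z/4$. Its element of order two is $t=\partial(2l_1)=\partial h_\pm$.

*Proof.* The maximal abelian subgroups are the three groups $A=\langle q,g\rangle\cong C_4\times C_4$. The six summands of $C(\mathbb QA)=(\mathbb Z/4)^6$ are permuted transitively by $\operatorname{Aut}A$. So the surjection $\partial_A$ onto $\mathbb Z/2$ is the sum of the coordinates mod 2.

In $C(\mathbb QG)$, the six generators map to
$$l_1+l_s,\quad l_{s'}+l_{s''},\quad h_+,\quad h_-,\quad m,\quad m,$$
where $\{s,s',s''\}=\{2,3,4\}$. Indeed, the corresponding fields are embedded diagonally in two linear factors, as maximal subfields of $\mathbb H$ (see §5), or as corners of $M_2(\mathbb Q(i))$. The three subgroups give the three values of $s$.

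By (K6) with $Z=\langle g\rangle$, the group $\ker\partial$ is generated by the images of the groups $\ker\partial_A$ and of $K_2^c(\mathbb Z_2Q_8)$. The last map factors through $C(\mathbb QQ_8)=\mathbb Z/2$, whose generator maps into $h_++h_-+\langle2m\rangle$.

Hence the homomorphism to $\mathbb Z/4$ given by $l_s\mapsto1$ and $h_\pm,m\mapsto2$ kills $\ker\partial$. Conversely, modulo $\ker\partial$ we have $l_s+l_{s'}=h_\pm=m$ for all $s\ne s'$. So $l_1$ generates the quotient. ∎

Thus $D(M)=0$ and $A(M)=\{0,t\}=Q(G)$. Theorem C settles the case $n\equiv3\pmod4$. From now on $n\equiv1\pmod4$.

### 6.2 Skew automorphisms are simple

**Proposition 6.2.** $T_-(G)=0$.

*Proof.* Let $\alpha\in U^-(\mathbb ZG)$. Under every ring homomorphism $\mathbb ZG\to\mathbb Z$ it becomes symplectic, so it has determinant 1. Hence the component of $[\alpha]$ in $\pm G^{ab}$ is a square $h^2$. After multiplying by $\mathsf H(h^{-1})$, we may assume $[\alpha]\in SK_1(\mathbb ZG)$.

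Let $N$ be the kernel of the torsion map $L_3^X(\mathbb ZG)\to\hat H^1(SK_1(\mathbb ZG))=\{0,t\}$. We must show that $N$ is the whole group. We prove two claims:

* **(a)** $L^X_3(\mathbb ZG)\to L^X_3(\mathbb Z_2G)$ is injective.
* **(b)** $L^X_3(\mathbb Z_2G)$ is generated by the images of $N$ and $L^X_3(\mathbb Z_2Q_8)$.

Together they show that every element of $L^X_3(\mathbb ZG)$ is congruent mod $N$ to one fixed by $r$. Such an element has zero torsion, since $\mathrm{Wh}(Q_8)=0$.

*Proof of (a).* This is part of Wall's calculation for 2-groups [W1, §5.2]. We recall the argument, using the values of the local and rational groups from [W1, Chapter 1].

In (L2), the group $L_0^S(\hat{\mathbb Q}G)$ consists of Hasse invariants $\bigoplus_p\mathbb Z/2$ for each factor $\mathbb Q$, and Pfaffians $\prod_p\{\pm1\}$ for each factor $\mathbb H$. Rational forms realize all these Hasse invariants. The groups $L_0^X(\mathbb Z_pG)$ realize the Pfaffians at odd $p$, and the form $\langle1,1\rangle$ over $\mathbb H$ has Pfaffian $-1$ at every $p$. So the boundary map to $L_3^X(\mathbb ZG)$ is zero.

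The groups $L_3^S(\mathbb QG)$ and $L_3^X(\mathbb Z_pG)$, for odd $p$, are detected by spinor norms at the factors $\mathbb H$. For an integral automorphism these have even valuation at odd primes, so they lie in $\{\pm1,\pm2\}$ modulo squares. Only 1 is a 2-adic square. This proves (a).

*Proof of (b).* Note that $SK_1(\mathbb Z_2G)=0$, and that $r$ acts as the identity on $L_3^K(\mathbb Z_2G)=L_3^K(\mathbb F_2)$. By (L1), it suffices to treat the classes $\mathsf H(u)$ with $u=\bar u\in K_1(\mathbb Z_2G)$.

Call such a $u$ *good* if $\mathsf H(u)$ lies in the subgroup generated by the two images. The good classes form a group. It contains the self-conjugate classes from $Q_8$, the elements of $\Omega$, and all $y\bar y$. In particular it contains the squares of all self-conjugate classes, so it is open among these classes and closed under 2-adic powers.

Consider pairs $(x,f)$ of the following two types, where $A$ is an abelian subgroup of $G$:

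* (I) $x=1$ and $f=y+\bar y$ with $y\in\mathbb ZA$;
* (II) $x\in G$ inverts $A$, $x^2\in A$, and $f\in(1+x^2)\mathbb ZA$.

In both cases $xfx^{-1}=\bar f$ and $x^2f=f$. Put
$$\alpha_f=\begin{pmatrix}1+f&-fx^{-1}\\xf&1-\bar f\end{pmatrix}.$$
This matrix is conjugate under $\operatorname{diag}(1,x)$ to $e_{12}(1)e_{21}(f)e_{12}(-1)$, so its class in $K_1(\mathbb ZG)$ is zero.

It lies in $U^-(\mathbb ZG)$. Indeed,
$$(1+\bar f)(1-\bar f)+\bar fx^{-1}fx^{-1}=1,$$
and both $xf(1+f)$ and $-x\bar f(1-\bar f)$ have the form $v+\bar v$. In case (II), use $x(1+x^2)y=xy+\overline{xy}$ for $y\in\mathbb ZA$.

As $f$ has even augmentation, $1+f$ is a 2-adic unit. Over $\mathbb Z_2G$, the matrix $\alpha_f$ is therefore a product of $\mathsf H(1+f)$ and two unitriangular elements of $U^-$. So **$1+f$ is good**.

In particular every unit of $\mathbb Z_2\Omega$ is good. These units are generated by $\Omega$, by $1+2\mathbb Z_2\Omega$ (type I and openness), and by $1+(1+z)(1+g^2)$ (type II, with $x=a$).

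Now let $u=\bar u$, and write $\Gamma(u)=\sum n_h[h]$. The self-inverse conjugacy classes are the elements of $\Omega$ and the classes $[q]$ and $[qg^2]$. All squares lie in $\Omega$, so $\Gamma$ and $\log$ have the same coefficients outside $\Omega$. We divide $u$ by good classes in four steps.

1. Divide by $r(u)$. Then $n_q+n_{qg^2}+2n_{qg}=0$, so $n_q\equiv n_{qg^2}\pmod2$. Take $A=\langle q,g^2\rangle$, $x=q'g$ with $q'\in Q_8$ inverting $q$, and $f=(1+zg^2)q$. This pair has type II, and
$$\log(1+f)=(1+zg^2)\sum_{k\ge1}\frac{(-2)^{k-1}}{k}q^k .$$
This has odd coefficients at $[q]$ and $[qg^2]$, and no other terms outside $\Omega$. So we can make all $n_q$ and $n_{qg^2}$ even.

2. Now $\Gamma(u)\in\gamma+\bar\gamma+\mathbb Z_2\Omega$ for some $\gamma\in\mathbb Z_2\{G\}$. By (K4), there is $y$ with $\Gamma(y)-\gamma$ in the span of $1,a,b,g$. Divide by $y\bar y$. Then, modulo $\mathbb Z_2\Omega$, the element $\Gamma(u)$ is a combination of the $h+h^{-1}$ with $h\in\{a,b,g\}$.

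3. The unit $1+h+h^{-1}$ is good, by type I. Evaluating at the characters of $\langle h\rangle$ shows that its logarithm is $\frac{\log3}4(1+h+h^2+h^3)$. Since $\frac{\log 3}4\in\mathbb Z_2^\times$, we can arrange that $\Gamma(u)\in\mathbb Z_2\Omega$.

4. Divide by $r(u)$ again. Then $\Gamma(u)=(1-g^2)(k_1+k_2z)$, and $k_1+k_2$ is even because $\omega\Gamma(u)=1$. By (K4) for $\Omega$, we can divide by a unit of $\mathbb Z_2\Omega$ to get $\Gamma(u)=0$.

Now $u$ is a self-conjugate element of $\pm G^{ab}$. It is represented in $\pm Q_8\cdot\Omega$, so it is good. ∎

### 6.3 The two manifolds

Suppose that $M$ bounds a regular neighbourhood of a 2-complex. Then $M\to BG$ factors through the 2-skeleton. So the image of $H_{n+1}(M;\mathbb L\langle1\rangle)$ lies in Atiyah–Hirzebruch filtration 2.

Since $n+1\equiv2\pmod4$, this filtration is built from $L_{n+1}(\mathbb Z)$ and $H_2(G;L_{n-1}(\mathbb Z))=H_2(G;\mathbb Z)$. By the Künneth formula, $H_2(G)$ is generated by tori mapping to the subgroups $\langle q\rangle\times\langle g\rangle$. The corresponding classes are products $E_8\times S^1\times S^1$, where $E_8$ generates $L_{n-1}(\mathbb Z)$. Their obstructions vanish, because that of $E_8\times S^1$ lies in $L_1^s(\mathbb ZC_4)=0$ [W1].

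Hence $\operatorname{im}\theta^s\subseteq L_{n+1}(\mathbb Z)$. This subgroup injects into $L^h_{n+1}(\mathbb ZG)$, so it meets $\operatorname{im}\rho$ trivially. Lemma 2.1 and Proposition 6.2 give $SI(M)=0$.

Now let $M=S^3/Q_8\times S^3/C_4\times S^{n-6}$ with $n\ge9$. Then $M\times I$ contains $S^3/Q_8\times S^1\times D^{n-3}$, where the circle represents $g$. Insert there the product of $S^3/Q_8\times S^1$ with the Kervaire problem over $D^{n-3}$.

This shows that $\operatorname{im}\theta^s$ contains the image of
$$\sigma\times S^1\in L^s_{n+1}(\mathbb Z[Q_8\times\mathbb Z]),$$
where $\sigma\in L^h_n(\mathbb ZQ_8)$ is the obstruction of $S^3/Q_8$ times the Kervaire problem.

Cappell and Shaneson proved that $\sigma\ne0$ [CS]. Its image in $L^p_n$ is zero, as for every oriented closed manifold problem with finite fundamental group in dimensions $1\bmod4$ [H]. Product with $S^1$ gives compatible split injections $L^h_n\to L^s_{n+1}$ and $L^p_n\to L^h_{n+1}$ [R]. Hence $\sigma\times S^1$ is nonzero in $L^s$ and zero in $L^h$. It therefore equals $\rho(\tilde t)$ for some nonzero $\tilde t\in\hat H^1(\mathrm{Wh}(Q_8\times\mathbb Z))$.

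By the Bass–Heller–Swan theorem, $\mathrm{Wh}(Q_8\times\mathbb Z)$ is the sum of $\tilde K_0(\mathbb ZQ_8)$ and two Nil groups interchanged by the involution. The group $\tilde K_0(\mathbb ZQ_8)\cong\mathbb Z/2$ is generated by the Swan module $S=\ker(\mathbb ZQ_8\to\mathbb Z/3)$. So the image of $\tilde t$ in $\mathrm{Wh}(G)$ is the product $[S]\cdot[g]$.

The module $S$ is given by the idèle $e$ which is 3 in the trivial factor of $\mathbb Q_3Q_8$ and 1 elsewhere. Mayer–Vietoris boundary maps commute, up to sign, with multiplication by $[g]\in K_1(\mathbb ZC_4)$. Thus $[S]\cdot[g]=\pm\partial\{e,g\}$.

The only possibly nonzero component of $\{e,g\}$ in $C(\mathbb QG)$ is at $l_1$. It is the quartic Hilbert symbol at the prime 3 of $\mathbb Q(i)$:
$$(3,i)=i^{\pm(9-1)/4}=-1 .$$
So $[S]\cdot[g]=\partial(2l_1)=t$. Hence $\rho(t)\in\operatorname{im}\theta^s$, and $SI(M)=\{0,t\}$. This proves Theorem D. ∎

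**Remark.** By Proposition 6.2, $\rho(t)\neq0$. So the Kervaire problem times $S^3/Q_8\times S^1$ has nonzero obstruction in $L_2^s(\mathbb Z[Q_8\times C_4])$ and zero obstruction in $L_2^h$.

## 7. Proof of Theorem E

Let $F$ be the largest class two quotient of the free product of four groups $\langle v_i\rangle$ of order 2. Put $V=F^{ab}=\mathbb F_2^4$. Then $[F,F]=\Lambda^2V$, with basis $c_{ij}=[v_i,v_j]$. Commutators are wedge products, and a lift of $(x_i)\in V$ has square $\sum_{i<j}x_ix_jc_{ij}$. Put
$$y_1=c_{12}+c_{23}+c_{34},\qquad y_2=c_{13}+c_{14}+c_{24},$$
$$\tilde G=F/\langle y_1\rangle,\qquad G=F/\langle y_1,y_2\rangle .$$
Then $|G|=256$.

Each of $y_1$, $y_2$, $y_1+y_2$ has nonzero Pfaffian, so none is a commutator. Hence the generator $z$ of $\ker(\tilde G\to G)$ lies in $[\tilde G,\tilde G]$ but is not a commutator. The element $w=v_1v_2v_3v_4\in\tilde G$ satisfies $w^2=z$.

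**Representations.** A character $\lambda$ of $[G,G]$ corresponds to a graph on four vertices having an even number of edges from each of $y_1$ and $y_2$. Such a graph has 0, 2 or 4 edges. Up to renumbering, the squaring form of $G/\ker\lambda$ is therefore one of
$$0,\quad x_1(x_2+x_3),\quad x_1x_2+x_3x_4,\quad(x_1+x_3)(x_2+x_4),\quad x_1(x_2+x_3+x_4)+x_2x_3 .$$
So $G/\ker\lambda$ is $C_2^4$, $D_8\times C_2^2$, or the central product $D_8\circ D_8$. Consequently $\mathbb QG$ is a product of matrix algebras over $\mathbb Q$. By (K1)–(K3),
$$\mathrm{Wh}(G)\cong SK_1(\mathbb Z_2G)\cong H_2(G)/H_2^{ab}(G).$$

**The involution.** Write $G=\mathsf F/\mathsf R$ with $\mathsf F$ free on the $v_i$. Let $\mathsf K$ be generated by the commutators that lie in $\mathsf R$. By Hopf's formula, $H_2/H_2^{ab}=(\mathsf R\cap[\mathsf F,\mathsf F])/\mathsf K$.

The preimage of $[G,G]$ is central in $\mathsf F/\mathsf K$. So $[\mathsf F,\mathsf F]/\mathsf K$ is a quotient of $\Lambda^2V$ and has exponent 2. The involution, which acts by $-1$, is therefore trivial.

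**A 2-adic class.** By (K4), there is a unit $\tilde u\in\mathbb Z_2\tilde G$ with
$$\Gamma(\tilde u)=v_1+v_2+v_3+v_4+w-5 .$$
Then $\Gamma[\mathsf H(\tilde u)]=w-w^{-1}=(1-z)w$. Let $u\in\mathbb Z_2G$ be the image of $\tilde u$. We claim that $[\mathsf H(u)]\in K_1(\mathbb Z_2G)$ is not in $\pm G^{ab}$.

Otherwise $[\mathsf H(\tilde u)]$ would be represented by $\pm h\,(1+(1-z)f)$, with $h\in\tilde G$ and $f\in\mathbb Z_2\tilde G$. Since $\Phi$ kills multiples of $1-z$, this gives
$$(1-z)w=(1-z)\beta\quad\text{in }\mathbb Z_2\{\tilde G\},\qquad\beta=\sum_{k\ge1}\frac{(-2)^{k-1}}kf^k\equiv f-f^2\pmod2 .$$
As $z$ is not a commutator, it acts freely on conjugacy classes. So every element killed by $1-z$ has even augmentation. But $w-\beta$ has odd augmentation. This contradiction proves the claim.

**Globalization.** The involution on each factor $M_d(\mathbb Q)$ of $\mathbb QG$ is positive, hence orthogonal. So the isometry group of the skew-hermitian hyperbolic plane over $\mathbb QG$ is a product of split symplectic groups.

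By strong approximation, for each $k\ge1$ this group contains some $\alpha\in GL_2(\mathbb ZG)$ with $\alpha\equiv\mathsf H(u)\pmod{2^k}$. By (∗), $\alpha\in U^-(\mathbb ZG)$.

Both $\alpha$ and $\mathsf H(u)$ have reduced norm 1, so their classes lie in the finite group $SK_1(\mathbb Z_2G)$. By (K1), this group injects into $K_1((\mathbb Z/2^k)G)$ for large $k$. The two classes then agree, and the claim shows that $\alpha$ has nonzero Whitehead torsion.

Thus $T_-(G)\neq0$, and Lemma 2.1 completes the proof. ∎
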